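# A short proof of the Del Pezzo–Rossi theorem on the nonlocal pseudo $p$-Laplacian

Claude

*Autonomous unpublished manuscript*

**Abstract.** Del Pezzo and Rossi proved that the nonlocal pseudo $p$-Laplacian has an unbounded sequence of Dirichlet eigenvalues, that all its eigenfunctions are bounded, and that the first eigenvalue is simple and isolated, with a positive eigenfunction. We give a short, complete proof which needs no boundary regularity. Apart from elementary real analysis, it uses only the Borsuk–Ulam theorem.

## 1. Introduction

### The theorem

Let $n,m\ge1$, $N=n+m$ and $0<s<1<p<\infty$. Let $\Omega\subset\mathbb R^N$ be nonempty, bounded, open and connected. Write $\|\cdot\|$ for the norm of $L^p(\mathbb R^N)$, and put $J(t)=|t|^{p-2}t$, with $J(0)=0$. The nonlocal pseudo $p$-Laplacian is

$$
\mathcal L_{s,p}u(x,y)=2\int_{\mathbb R^n}\frac{J(u(x,y)-u(x',y))}{|x-x'|^{n+sp}}\,dx'
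+2\int_{\mathbb R^m}\frac{J(u(x,y)-u(x,y'))}{|y-y'|^{m+sp}}\,dy'.
$$

To write its weak form, define a symmetric measure $\mu$ on pairs $(\xi,\eta)\in\mathbb R^N\times\mathbb R^N$ by

$$
\int F\,d\mu=\int_{\mathbb R^N}\left(\int_{\mathbb R^n}\frac{F((x,y),(x',y))}{|x-x'|^{n+sp}}\,dx'
+\int_{\mathbb R^m}\frac{F((x,y),(x,y'))}{|y-y'|^{m+sp}}\,dy'\right)dx\,dy.
$$

Put $Du(\xi,\eta)=u(\xi)-u(\eta)$. If $Z$ is Lebesgue null, then $\mu$-almost every pair has both points outside $Z$. So $Du$ is well defined $\mu$-a.e. when $u$ is defined a.e. Set

$$
[u]=\|Du\|_{L^p(\mu)},\qquad
X=\{u\in L^p(\mathbb R^N):\ [u]<\infty,\ u=0\text{ outside }\Omega\}.
$$

This is the space $\widetilde{\mathcal W}^{s,p}(\Omega)$ of [DR]. As there, $u\in X\setminus\{0\}$ is an *eigenfunction* with *eigenvalue* $\lambda$ if

$$
\int J(Du)\,D\varphi\,d\mu=\lambda\int J(u)\,\varphi\qquad\text{for all }\varphi\in X. \tag{1}
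$$

**Theorem** ([DR, Theorem 1.1], stated there for Lipschitz $\Omega$).

1. *There is a sequence of eigenvalues $\lambda_k\to\infty$.*
2. *The smallest eigenvalue is $\lambda_1=\inf_{u\in X\setminus\{0\}}[u]^p/\|u\|^p>0$.*
3. *Every eigenfunction belongs to $L^\infty(\mathbb R^N)$.*
4. *The eigenvalue $\lambda_1$ is simple, and each of its eigenfunctions is strictly positive or strictly negative in $\Omega$.*
5. *The eigenvalue $\lambda_1$ is isolated.*

As in [DR], positivity means positivity almost everywhere. Section 6 adds a positive lower bound on every compact subset of $\Omega$. The limits $s\to1$ and $p\to\infty$ are the subject of separate theorems in [DR] and are not treated here.

### Previous proofs

The proof in [DR] compares $[u]$ with the isotropic Gagliardo seminorm and then uses the fractional Sobolev and Morrey embeddings. It obtains the sequence $\lambda_k$ from genus theory, referring to [GP] for the details. Boundedness comes from the De Giorgi iteration of [FP], with separate cases $sp<N$, $sp=N$ and $sp>N$. Positivity comes from a version of the logarithmic lemma of [DKP], following [BF]. Simplicity uses the discrete Picone inequality [Am, BF], and isolation follows Anane [An].

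I know of no later proof of the whole theorem for this operator, but there are closely related arguments. Ceresa Dussel and Fernández Bonder [CF] construct eigenvalues of similar anisotropic operators by verifying the hypotheses of an abstract Ljusternik–Schnirelmann theorem. For the isotropic operator, the simplest treatment of positivity that I know is that of Volkov and Voinalovych [VV, Lemmas 2.2 and 2.3]. They avoid the logarithmic lemma by means of a dedicated test function, and then use a second test function to identify the eigenvalue. Their isolation argument uses the Sobolev embedding.

### What is new

The contribution is the proof, which makes three simplifications.

* **No deformation lemma or Palais–Smale condition.** We run the minimax on the unit ball of $X$, viewed as a compact convex subset of $L^p$. One map, defined by maximizing a linear functional on this ball, replaces the deformation theory. Weak convergence is never used.
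* **No separate minimum principle.** A single Picone identity gives positivity, simplicity and the sign change of higher eigenfunctions. Positivity follows because the nonnegative Picone remainder has bounded integral but blows up on pairs that join $\{v=0\}$ to $\{v>0\}$.
* **No embedding theorem, iteration or case distinction.** One averaging inequality gives both compactness and a level-set estimate. That estimate yields boundedness at high levels and isolation at level zero.

Several ingredients are classical. The averaging inequality is a pseudo-Poincaré inequality in the sense of [SC]. The map is one normalized step of inverse iteration [HL, E]. Iterative constructions of minimax values appear in [KN], and minimax over odd images of spheres in [DrR]. The differential inequality in Section 4 is the method of [LU], used for the $p$-Laplacian in [L] and mentioned for the fractional case in [FP]. The use of Picone's identity for $p$-Laplacian eigenvalues is due to [AH]. Everything we need from these sources is proved below.

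### Conventions

The letter $C$ denotes constants depending only on $n,m,s,p$. We use two immediate facts about $X$.

First, $X$ contains every Lipschitz function $\zeta$ vanishing outside $\Omega$. Indeed, $|D\zeta|$ is at most a multiple of $\min\{1,|\xi-\eta|\}$, and it vanishes unless $\xi$ or $\eta$ lies in $\Omega$.

Second, if $u,v\in X$ and $F$ is Lipschitz on the range of $(u,v)$, with $F(0,0)=0$, then $F(u,v)\in X$.

## 2. Averaging

**Lemma 1.** *Every $u\in X$ satisfies*

$$
\|u\|^p\le C\,|\{u\ne0\}|^{sp/N}\,[u]^p. \tag{2}
$$

*The ball $B=\{u\in X:[u]\le1\}$ is compact in $L^p(\mathbb R^N)$.*

*Proof.* For $h=(h',h'')\in\mathbb R^n\times\mathbb R^m$, let $\omega(h)=\|u(\cdot+h)-u\|$. Then $\omega(h)\le\omega(h',0)+\omega(0,h'')$, and

$$
[u]^p=\int_{\mathbb R^n}\frac{\omega(h',0)^p}{|h'|^{n+sp}}\,dh'+\int_{\mathbb R^m}\frac{\omega(0,h'')^p}{|h''|^{m+sp}}\,dh''.
$$

On $Q_r=\{|h'|<r,\ |h''|<r\}$ the two denominators are at most $r^{n+sp}$ and $r^{m+sp}$. Hence

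$$
\frac1{|Q_r|}\int_{Q_r}\|u(\cdot+h)-u\|^p\,dh\le Cr^{sp}[u]^p. \tag{3}
$$

For $u\ne0$, choose $r$ with $|Q_r|=2|\{u\ne0\}|$. For each $\xi$, we have $u(\xi+h)=0$ for at least half of the $h\in Q_r$. So the left side of (3) is at least $\|u\|^p/2$, which proves (2).

In $L^p$, the set $B$ is bounded by (2) and closed by Fatou's lemma. Let $\chi_r=\mathbf 1_{Q_r}/|Q_r|$. By (3) and Jensen's inequality, $\|u*\chi_r-u\|\le Cr^s$ for all $u\in B$. For fixed $r$, the functions $u*\chi_r$ with $u\in B$ are supported in one bounded set. By Hölder's inequality they are uniformly bounded and equicontinuous, so they form a precompact set by Arzelà–Ascoli. Since $r$ is arbitrary, $B$ is totally bounded. ∎

From now on, $B$ carries the $L^p$ topology.

## 3. The eigenvalues

For $u\in B\setminus\{0\}$, consider the linear functional $\ell_u(w)=\int J(u)\,w$.

**Lemma 2.** *The functional $\ell_u$ has a unique maximizer $Tu$ on $B$. The map $T:B\setminus\{0\}\to B$ is odd and continuous. If $\|Tu\|\le\|u\|$, then $Tu=u$, and $u$ is an eigenfunction with eigenvalue $\|u\|^{-p}$.*

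*Proof.* The maximum exists by compactness, and it is at least $\ell_u(u)=\|u\|^p>0$. By homogeneity, every maximizer $w$ has $[w]=1$. The midpoint of two distinct maximizers would violate this, because $L^p(\mu)$ is strictly convex and $D$ is injective on $X$ by (2). So the maximizer is unique, and $T$ is odd.

If $u_j\to u$, then $J(u_j)\to J(u)$ in $L^{p/(p-1)}$. Hence every limit point of $Tu_j$ maximizes $\ell_u$. Compactness and uniqueness give $Tu_j\to Tu$.

By Hölder's inequality,

$$
\|u\|^p=\ell_u(u)\le\ell_u(Tu)\le\|u\|^{p-1}\|Tu\|.
$$

If $\|Tu\|\le\|u\|$, equality holds throughout, so $u=Tu$. Thus $[u]=1$, and $\ell_u(w)\le\|u\|^p[w]$ for all $w\in X$, with equality at $w=u$. Put $w=u+t\varphi$ and differentiate at $t=0$. This gives $\ell_u(\varphi)=\|u\|^p\int J(Du)D\varphi\,d\mu$, which is (1). ∎

**Proof of part 1.** For $k\ge1$, define

$$
c_k=\sup_\gamma\ \min_{\theta\in\mathbb S^{k-1}}\|\gamma(\theta)\|,
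$$

where $\gamma$ ranges over the odd continuous maps $\mathbb S^{k-1}\to B$. Then $0<c_k<\infty$, since $X$ has $k$-dimensional subspaces and $B$ is bounded.

Choose $\gamma_j$ with $0<\min\|\gamma_j\|\to c_k$. The map $T\circ\gamma_j$ is also odd and continuous. So some $u_j$ in the image of $\gamma_j$ satisfies $\|Tu_j\|\le c_k$. Any limit point $u\in B$ of $(u_j)$ satisfies

$$
\|Tu\|\le c_k\le\|u\|.
$$

By Lemma 2, $\lambda_k:=c_k^{-p}$ is an eigenvalue.

It remains to show that $c_k\to0$. Given $\varepsilon\in(0,c_1)$, cover the compact set $\{w\in B:\|w\|\ge\varepsilon\}$ by finitely many open sets $\{\ell_{v_i}\ne0\}$, $1\le i\le d$. This is possible because $\ell_w(w)\neq0$. The Borsuk–Ulam theorem says that every odd continuous map $\mathbb S^{k-1}\to\mathbb R^d$ with $k>d$ has a zero. Applied to $(\ell_{v_i}\circ\gamma)_{i\le d}$, it shows that $\min\|\gamma\|<\varepsilon$ for every $\gamma$. Hence $c_k\le\varepsilon$ for $k>d$. ∎

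**Proof of part 2.** Since $\mathbb S^0=\{\pm1\}$, we have $c_1=\max_{u\in B}\|u\|$. So $\lambda_1=c_1^{-p}$ is the minimum of $[u]^p/\|u\|^p$. Taking $\varphi=u$ in (1) shows that every eigenvalue is a value of this quotient, hence at least $\lambda_1$. ∎

Any minimizer of the quotient, normalized by $[u]=1$, satisfies $\|Tu\|\le c_1=\|u\|$. By Lemma 2, *the first eigenfunctions are exactly the minimizers*.

## 4. Boundedness

Let $u$ be an eigenfunction with eigenvalue $\lambda$. For $t\ge0$, put

$$
w=(u-t)_+\in X,\qquad a=a(t)=|\{u>t\}|.
$$

Truncation is nondecreasing and $1$-Lipschitz, so $|Dw|^p\le J(Du)Dw$. By (1) and the inequalities of Hölder and Minkowski on $\{u>t\}$,

$$
[w]^p\le\lambda\int(w+t)^{p-1}w\le\lambda\big(\|w\|+ta^{1/p}\big)^{p-1}\|w\|.
$$

Combining this with (2) gives

$$
\|w\|\le\kappa\,a^\delta\big(\|w\|+ta^{1/p}\big),
\qquad \kappa=(C\lambda)^{1/(p-1)},\quad\delta=\frac{sp}{N(p-1)}. \tag{4}
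$$

**Proof of part 3.** Suppose that $u$ is not essentially bounded above. Then

$$
Y(t)=\int(u-t)_+=\int_t^\infty a(\tau)\,d\tau
$$

is positive and Lipschitz on $[0,\infty)$, with $Y'=-a$ a.e. Choose $t_0>0$ with $\kappa a(t_0)^\delta\le\frac12$. For $t\ge t_0$, Hölder's inequality and (4) give

$$
Y\le a^{1-1/p}\|w\|\le2\kappa t\,a^{1+\delta}.
$$

With $q=1/(1+\delta)<1$, this reads $(2\kappa t)^{-q}\le-Y'Y^{-q}$. The integral of the left side over $(t_0,\infty)$ is infinite, while that of the right side is at most $Y(t_0)^{1-q}/(1-q)$. This contradiction shows that $u$ is bounded above. The same argument applies to $-u$. ∎

## 5. Positivity, simplicity and isolation

We need two elementary facts.

**(A)** *If $f:\Omega\to\mathbb R$ is measurable and $Df=0$ $\mu$-a.e. on $\Omega\times\Omega$, then $f$ is a.e. constant.*

On a product of balls $U\times V\subset\Omega$, Fubini's theorem gives $f(x,y)=f(x',y)=f(x',y')$ for almost all $(x,y,x',y')$. So $f$ is a.e. constant near each point, and $\Omega$ is connected.

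**(B)** (Discrete Picone inequality.) *For $\alpha,\beta>0$ and $c,d\in\mathbb R$,*

$$
J(\alpha-\beta)\left(\frac{|c|^p}{\alpha^{p-1}}-\frac{|d|^p}{\beta^{p-1}}\right)\le|c-d|^p,
$$

*with equality only if $c/\alpha=d/\beta$.*

This is clear if $\alpha=\beta$, so by symmetry assume $\alpha>\beta$. Apply the strict convexity of $|\cdot|^p$ to

$$
\frac c\alpha=\frac\beta\alpha\cdot\frac d\beta+\frac{\alpha-\beta}\alpha\cdot\frac{c-d}{\alpha-\beta},
$$

and multiply by $\alpha(\alpha-\beta)^{p-1}$.

**Lemma 3.** *Let $v\ge0$ be an eigenfunction with eigenvalue $\lambda$. Then $v>0$ a.e. in $\Omega$, $\lambda=\lambda_1$, and every first eigenfunction is a multiple of $v$.*

*Proof.* Let $\varphi\in X$ be bounded and let $\varepsilon>0$. The function $|\varphi|^p/(v+\varepsilon)^{p-1}$ is a Lipschitz function of $(\varphi,v)$ vanishing at $(0,0)$, so it lies in $X$. By (B),

$$
P_\varepsilon:=|D\varphi|^p-J(Dv)\,D\!\left(\frac{|\varphi|^p}{(v+\varepsilon)^{p-1}}\right)\ge0,
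$$

and by (1),

$$
\int P_\varepsilon\,d\mu=[\varphi]^p-\lambda\int\left(\frac v{v+\varepsilon}\right)^{p-1}|\varphi|^p. \tag{5}
$$

First take $\varphi=\operatorname{dist}(\cdot,\mathbb R^N\setminus\Omega)$. If $\xi,\eta\in\Omega$ and $v(\xi)>0=v(\eta)$, then

$$
P_\varepsilon(\xi,\eta)\ge\varepsilon^{1-p}\,v(\xi)^{p-1}\varphi(\eta)^p-\varphi(\xi)^p\longrightarrow\infty
\qquad(\varepsilon\to0).
$$

But $\int P_\varepsilon\,d\mu\le[\varphi]^p$, so by Fatou's lemma such pairs form a $\mu$-null set. By symmetry and (A), the indicator of $\{v>0\}$ is a.e. constant on $\Omega$. Since $v\ne0$, it follows that $v>0$ a.e. in $\Omega$.

Now take $\varphi$ to be any first eigenfunction; it is bounded by part 3. As $\varepsilon\to0$, the right side of (5) tends to $(\lambda_1-\lambda)\|\varphi\|^p\le0$. The left side is nonnegative, so $\lambda=\lambda_1$. Fatou's lemma then gives $P_0=0$ $\mu$-a.e. on $\Omega\times\Omega$. By the equality case of (B), $D(\varphi/v)=0$ there. By (A), $\varphi/v$ is constant. ∎

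**Proof of part 4.** Let $u$ be a first eigenfunction. Since $[\,|u|\,]\le[u]$, the function $|u|$ is also a minimizer, and hence an eigenfunction. Apply Lemma 3 to $v=|u|$. ∎

**Proof of part 5.** Suppose that eigenvalues $\sigma_j\ne\lambda_1$ converge to $\lambda_1$. Choose eigenfunctions $u_j$ with $[u_j]=1$, so that $\|u_j\|^p=1/\sigma_j$. By Lemma 1, a subsequence converges in $L^p$ and a.e. to some $u\in B$ with $\|u\|^p=1/\lambda_1$. So $u$ is a first eigenfunction. Changing all signs if necessary, we have $u>0$ a.e. in $\Omega$, and therefore $|\{u_j<0\}|\to0$.

On the other hand, Lemma 3 shows that no $u_j$ is nonnegative. So (4), applied to $-u_j$ at $t=0$, gives

$$
1\le C\sigma_j\,|\{u_j<0\}|^{sp/N}.
$$

This is a contradiction, and the proof of the Theorem is complete. ∎

## 6. Two complements

Neither statement is used above.

**Connectedness cannot be dropped.** Let $n=m=1$ and $\Omega=(0,1)^2\cup(2,3)^2$. No horizontal or vertical line meets both squares, so $[u]^p$ is the sum of the energies of the two restrictions of $u$. A first eigenfunction of either square is then a first eigenfunction of $\Omega$. Both simplicity and positivity fail.

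**Positivity is locally uniform.** *If $v$ is a positive first eigenfunction and $K\subset\Omega$ is compact, then $v$ is bounded below a.e. on $K$ by a positive constant.*

*Proof.* Take a Lipschitz function $\zeta$ with $\zeta=1$ on $K$ and $\zeta=0$ outside $\Omega$. For $\varepsilon>0$ and $t\ge0$, put

$$
f=\zeta-v/\varepsilon,\qquad w=(f-t)_+,\qquad a=|\{f>t\}|,\qquad Y(t)=\int w.
$$

Since $Dw$ lies between $0$ and $Df$, the monotonicity of $J$ and (1) give

$$
\int J(D\zeta-Dw)\,Dw\,d\mu\ge\int J(Dv/\varepsilon)\,Dw\,d\mu\ge0.
$$

Integrate the convexity inequality $|D\zeta|^p\ge|D\zeta-Dw|^p+pJ(D\zeta-Dw)Dw$ over $E=\{Dw\ne0\}$. With the triangle inequality, this yields

$$
[w]\le2\|D\zeta\|_{L^p(E,\mu)}\le C_\zeta\,a^{1/p}.
$$

The last bound holds because each pair in $E$ has a point in $\{f>t\}$, and $\zeta$ is bounded and Lipschitz.

By Hölder's inequality and (2), $Y\le C'_\zeta\,a^{1+s/N}$. Since $Y'=-a$, the function $Y^{s/(N+s)}$ decreases, as long as it is positive, at a rate bounded below by a positive constant independent of $\varepsilon$. Also $Y(0)\to0$ as $\varepsilon\to0$, because $v>0$ a.e. in $\Omega$. So $Y(1/2)=0$ for small $\varepsilon$, which gives $v\ge\varepsilon/2$ a.e. on $K$. ∎
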